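\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\m}{\mathcal}

\begin{document}

\title{Rate Bounds and Optimal Filter Design for Overload-Free Sigma-Delta Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian test channel of sigma-delta modulation describes a finite quantizer only until the first overload. We study which trade-offs remain achievable when overload is never allowed. If the encoder may look ahead, then for every feedback filter a uniform quantizer attains the test-channel distortion at every instant, for every bounded input. Its rate is within four bits of the test-channel mutual information, evaluated at the peak input power. For the classical modulator, which does not look ahead, we reduce filter design under the $\ell^1$ stability condition to a linear prediction problem for chirps, and prove a matching converse. In the one-bit case this gives an error of $2^{-0.31L}$ at over-sampling ratio $L$, where the best previous exponent was $0.102$. No filter satisfying the $\ell^1$ condition has an in-band attenuation exponent above $0.3128$.
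\end{abstract}

\section{Introduction}

A sigma-delta modulator represents an over-sampled signal by a sequence taking a few equally spaced values, from which the signal is recovered by low-pass filtering. A feedback filter $C$ moves the quantization error out of the signal band. The more the in-band error is attenuated, the more the out-of-band error is amplified, and the amplified error must fit within the range of the quantizer. If it does not, the quantizer overloads and the loop may become unstable.

There are two common ways to account for this. In the stochastic approach the quantization error is white, and the required range is proportional to the $\ell^2$ norm of the filter. The resulting trade-off agrees with rate-distortion theory, but overload has positive probability. In the deterministic approach the range is made proportional to the $\ell^1$ norm of the filter. Overload is then impossible, but the known designs are far from the information-theoretic limit. This paper narrows the distance between the two approaches from both sides.

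\subsection{Connection to Previous Work}

Ordentlich and Erez~\cite{oe} studied the class $\m{S}$ of zero-mean stationary Gaussian processes with variance $\sigma_X^2$ and spectrum confined to $[-\pi/L,\pi/L]$. Through a duality with differential pulse-code modulation, they characterized the trade-off between the distortion $D$ and the scalar mutual information $I$ of the sigma-delta test channel, and found the optimal filters. They also showed~\cite[Theorem 4]{oe} that a dithered uniform quantizer of rate\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.}
\begin{align}
I+\frac12\log\left(\frac23\ln\frac{2N}{P_{ol}}\right)\label{oerate}
\end{align}
processes $N$ samples with overload probability at most $P_{ol}$, and has distortion close to $D$ \emph{conditioned} on the absence of overload. The penalty in~\eqref{oerate} diverges as $N\to\infty$ or $P_{ol}\to0$, and one-bit quantizers are not covered.

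In the deterministic setting, Daubechies and DeVore~\cite{dd} constructed stable one-bit modulators of every order. G\"unt\"urk~\cite{gunturk} used the $\ell^1$ condition to obtain an error of $O(2^{-rL})$ with $r\approx0.076$. Deift, G\"unt\"urk and Krahmer~\cite{dgk} optimized over minimally supported filters and reached $r\approx0.102$ for inputs of small amplitude (about $0.05$). To our knowledge this is still the best exponent known for any one-bit encoder with low-pass reconstruction. Krahmer and Ward~\cite{kw} proved that at amplitude $\mu$ the exponent is at most the binary entropy of $(1+\mu)/2$. Stability beyond the $\ell^1$ condition was recently established for second-order filters~\cite{jkl}, whose error decays polynomially. Near-optimal rates are known if the decoder may be changed, for example to a beta dual~\cite{cg} or a modulo-unwrapping decoder~\cite{modadc}. Here the decoder is always a linear time-invariant filter.

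Our first result relies on the method by which Guo, Fang and Lu~\cite{gfl} proved the Koml\'os conjecture, and on its simplification by Karingula and Lovett~\cite{kl}. For rounding to general lattices within convex bodies, see~\cite{bs,lrr}.

\subsection{Contributions}

In Section~\ref{sec:main} we replace the penalty in~\eqref{oerate} by an absolute constant, with no overload and no limit on the running time. The result holds for every feedback filter and every over-sampling ratio. It needs no dither, and it bounds the error at each instant. In exchange, the encoder looks ahead, and the peak power of the input takes the place of its variance. For the class $\m{S}$ we obtain an unconditional mean-squared error (MSE) of $D$ at rate
\begin{align}
\frac{1}{2L}\log\left(1+\frac{8\sigma_X^2}{D}\ln\frac{4\sigma_X^2}{D}\right)+4,\label{gaussrate}
\end{align}
while any system needs at least $\frac1{2L}\log(\sigma_X^2/D)$.

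In Section~\ref{sec:scalar} we return to the usual causal loop with a memoryless quantizer. We characterize the $\ell^1$ norm that the feedback filter must have to achieve a given exponent, and evaluate it in closed form for an infinite sequence of exponents. For one bit, the exponent improves from $0.102$ to $0.2966$ at amplitude $0.058$, and to $0.31$ at smaller amplitudes. The latter value is within one percent of our converse. For $R$ bits the exponent is $R-\Theta(\log R)$.

We do not determine the exact exponent over all encoders. For inputs of small amplitude, we locate it within an additive $2.66$ for every alphabet size, and between $0.31$ and $1$ for one bit. We also do not give an efficient implementation of the encoder of Section~\ref{sec:main}.

\section{Main Result}
\label{sec:main}

A real sequence $\{f_n\}$ is identified with $F(z)=\sum_nf_nz^n$, so that $z$ is the unit delay, and $\|F\|_p$ denotes the $\ell^p$ norm of the coefficients. A \emph{shaping filter} is a filter $F=1-C$, where $C$ is strictly causal and $\|C\|_2<\infty$. The decoder is a nonzero, possibly two-sided, filter $H$ with $\|H\|_1<\infty$. For $P,D>0$ let
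\begin{align}
I_{F,H}(P,D)\triangleq\frac12\log\left(\|F\|_2^2+\frac{P^2}{D}\|HF\|_2^2\right).\label{Idef}
\end{align}
If $P=\sigma_X$ and $H$ is replaced by the ideal low-pass filter, then~\eqref{Idef} is the mutual information of the test channel at distortion $D$~\cite[Theorem 1]{oe}.

In a sigma-delta loop, each quantization error is determined modulo the step size by the input and the earlier errors. The usual quantizer selects the representative of least magnitude. We shall select the representatives jointly, using the following proposition. Its proof adapts known ideas: the induction on chords follows~\cite{bs}, the density and its rearrangement follow~\cite{gfl}, and the use of the mean of an auxiliary coordinate follows~\cite{kl}.

\begin{proposition}\label{prop:round}
Let $v_1,\ldots,v_n\in\RR^m$ satisfy $\|v_i\|_2\le1/\pi$, and let $\theta_i:\RR^{i-1}\to\RR$ be arbitrary functions. There exist $e_1,\ldots,e_n$ with
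\begin{align}
e_i\in\theta_i(e_1,\ldots,e_{i-1})+\ZZ,\qquad i=1,\ldots,n,\label{admissible}
\end{align}
such that $\|\sum_ie_iv_i\|_\infty\le1$.
\end{proposition}

\begin{proof}
We prove a more general claim. Let $K\subset\RR^m$ be compact and convex, and let $p$ be a probability density with mean $b$ that vanishes outside $K$. If $v_1,\ldots,v_n$ are any vectors with
\begin{align}
\|p(\cdot+tv_i)-p\|_{L^1}\le|t|\qquad\text{for all }t\in\RR\text{ and all }i,\label{shift}
\end{align}
then $b+\sum_ie_iv_i\in K$ for some $e$ satisfying~\eqref{admissible}.

We use induction on $n$. For $n=0$ the claim is that $b\in K$, which holds by convexity. The induction step is trivial if $v_n=0$. Otherwise, after an invertible linear change of variables, $v_n$ is the last coordinate vector. Write $\bar u$ for the first $m-1$ coordinates of $u\in\RR^m$, and let
\begin{align*}
K'=\{(y,t'-t):(y,t)\in K,\ (y,t')\in K,\ t\le t'\}.
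\end{align*}
This set is compact and convex. For $y\in\RR^{m-1}$ and $\lambda>0$, let $\nu(y,\lambda)$ be the measure of $E_{y,\lambda}=\{t:p(y,t)>\lambda\}$, and define
\begin{align*}
p'(y,s)=\int_0^\infty\mathbf 1\{0\le s<\nu(y,\lambda)\}\,d\lambda .
\end{align*}
Since $\iint\nu=1$, the function $p'$ is a probability density, and it vanishes outside $K'$. Its mean is $(\bar b,s^*)$, where $s^*=\frac12\iint\nu^2$. For $v_i'=(\bar v_i,0)$ we have
\begin{align*}
\|p'(\cdot+tv_i')-p'\|_{L^1}\le\iint|\nu(y+t\bar v_i,\lambda)-\nu(y,\lambda)|\,d\lambda\,dy\le\|p(\cdot+tv_i)-p\|_{L^1},
\end{align*}
so~\eqref{shift} holds for $p'$ and $v_1',\ldots,v_{n-1}'$.

Next we show that $s^*\ge1$. Let $E\subset\RR$ be bounded and of positive measure, and let $t>0$. Every progression with difference $t$ that meets $E$ must both enter and leave it. Hence $|E\triangle(E+t)|\ge2|E\cap[u,u+t]|$ for every $u$. Taking $u$ to be a density point gives $\liminf_{t\downarrow0}|E\triangle(E+t)|/t\ge2$. Applying this to the sets $E_{y,\lambda}$ and using Fatou's lemma, we get
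\begin{align*}
2\iint\mathbf 1\{\nu>0\}\le\liminf_{t\downarrow0}\frac{\|p(\cdot+tv_n)-p\|_{L^1}}{t}\le1 .
\end{align*}
The Cauchy--Schwarz inequality now yields $1=(\iint\nu)^2\le\frac12\iint\nu^2=s^*$.

By the induction hypothesis, there are $e_1,\ldots,e_{n-1}$ satisfying~\eqref{admissible} for which $(\bar b+\sum_{i<n}e_i\bar v_i,\,s^*)\in K'$. Therefore $\{t:b+\sum_{i<n}e_iv_i+tv_n\in K\}$ is a closed interval of length at least $1$. It contains a point $e_n$ of $\theta_n(e_1,\ldots,e_{n-1})+\ZZ$, which proves the claim.

Finally, take $K=[-1,1]^m$ and $p(y)=\prod_j\cos^2(\pi y_j/2)$ on $K$, so that $b=0$. Under $p$, the variables $\tan(\pi Y_j/2)$ are independent with mean $0$ and variance $1$. Thus
\begin{align*}
\int|\partial_vp|=\pi\,\EE\Big|\sum_jv(j)\tan(\pi Y_j/2)\Big|\le\pi\|v\|_2 ,
\end{align*}
and~\eqref{shift} follows.
\end{proof}

\vspace{1mm}

We apply this to control the quantizer range and the reconstruction error at the same time.

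\begin{proposition}\label{prop:shape}
Let $F$ be a shaping filter, let $\Lambda$ be a translate of $\Delta\ZZ$, and let $A,B>0$ satisfy
\begin{align}
\frac{\|F\|_2^2}{A^2}+\frac{\|HF\|_2^2}{B^2}\le\frac1{\pi^2\Delta^2}.\label{budget}
\end{align}
For every real sequence $\{x_n\}_{n\in\ZZ}$ there is a sequence $\{q_n\}$ with values in $\Lambda$ such that $\|q-x\|_\infty\le A$ and $\|h*(q-x)\|_\infty\le B$.
\end{proposition}

\begin{proof}
Fix $n$, and consider $w=\Delta f*e$ with $e$ supported on $[-n,n]$. Because $f_0=1$, the requirement $x_i+w_i\in\Lambda$ for $|i|\le n$ has the form~\eqref{admissible}. For $m\ge n$, let $v_i$ be the vector with entries $\Delta f_{j-i}/A$ and $\Delta(h*f)_{j-i}/B$, $|j|\le m$. By~\eqref{budget}, $\|v_i\|_2\le1/\pi$. Proposition~\ref{prop:round} gives an $e$ that meets the requirement and has
\begin{align}
|w_j|\le A,\qquad|(h*w)_j|\le B\label{twobounds}
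\end{align}
for $|j|\le m$. Only finitely many $e$ meet the requirement with $|w_j|\le A$ on $[-n,n]$, so one of them satisfies~\eqref{twobounds} for all $j\in\ZZ$.

Now let $n\to\infty$ along a subsequence on which $w$ converges pointwise. Since $h$ is summable, the limit satisfies~\eqref{twobounds} by dominated convergence. Take $q=x+w$.
\end{proof}

\vspace{1mm}

Balancing the two terms in~\eqref{budget} gives our main result.

\begin{theorem}\label{thm:main}
Let $F$ be any shaping filter, $H$ any decoder, and $P,D>0$. There is an alphabet of $M$ equally spaced levels, with
\begin{align*}
\log M\le I_{F,H}(P,D)+3.77,
\end{align*}
such that every sequence $x$ with $\|x\|_\infty\le P$ has a representation $q$ over this alphabet satisfying
\begin{align*}
|(h*q)_n-(h*x)_n|^2\le D\qquad\text{for all }n\in\ZZ.
\end{align*}
\end{theorem}

\begin{proof}
Let $\sigma=\sqrt D/\|HF\|_2$. The choice $\Delta=\sigma/(\sqrt2\pi)$, $A=\sigma\|F\|_2$, $B=\sqrt D$ satisfies~\eqref{budget}. Proposition~\ref{prop:shape} gives $q$ with values in $\Delta\ZZ\cap[-P-A,P+A]$. With $I=I_{F,H}(P,D)\ge0$, the size of this set is at most
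\begin{align*}
1+2\sqrt2\,\pi\left(\frac P\sigma+\|F\|_2\right)\le1+4\pi2^{I}\le(1+4\pi)2^I,
\end{align*}
and $\log(1+4\pi)<3.77$.
\end{proof}

\vspace{1mm}

Since $F$ is arbitrary, the constrained optimal filters of~\cite[Theorem 2]{oe}, computed for the power $P^2$, can be used in Theorem~\ref{thm:main}. The unconstrained optimum gives the following.

\begin{corollary}\label{cor:gauss}
For every $L>1$ and $0<D\le\sigma_X^2$ there are a low-pass filter $H$, a uniform alphabet of rate at most~\eqref{gaussrate}, and a deterministic encoder such that $\EE(X_n-(h*q)_n)^2\le D$ for every $n$ and every process in $\m{S}$.
\end{corollary}

\begin{proof}
Put $P^2=2\sigma_X^2\ln(4\sigma_X^2/D)$ and $\rho=4P^2/D$. As in~\cite[Corollary 1]{oe}, spectral factorization gives a shaping filter with $|F|^2=(1+\rho)^{1/L-1}$ in the band and $|F|^2=(1+\rho)^{1/L}$ outside it. For the ideal low-pass filter, $I_{F,H}(P,D/4)$ would equal $\frac1{2L}\log(1+\rho)$. Let $H$ have a trapezoidal response equal to $1$ on the band, with transitions so narrow that this value increases by at most $0.2$.

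Clip $X$ to $[-P,P]$, and apply Theorem~\ref{thm:main} to the clipped sequence $\tilde X$ with distortion $D/4$. The valid pairs $(x,q)$ form a closed set in the product topology, so $q$ can be chosen measurably. Since $h*X=X$,
\begin{align*}
X-h*q=h*(X-\tilde X)+h*(\tilde X-q).
\end{align*}
The second term is at most $\sqrt D/2$ in magnitude. The process $X-\tilde X$ is stationary and $|H|\le1$, so the first term has mean square at most
\begin{align}
\EE(|X_0|-P)_+^2\le\sigma_X^2e^{-P^2/(2\sigma_X^2)},\label{clip}
\end{align}
which equals $D/4$. The triangle inequality in $L^2$ completes the proof.
\end{proof}

\begin{remark}
For finite impulse response (FIR) filters the look-ahead can be made finite. Suppose that $F$ and $HF$ each have length at most $N$. Apply Proposition~\ref{prop:round} to successive blocks of $N$ errors, including the effect of earlier blocks in the functions $\theta_i$. Each quantity in~\eqref{twobounds} receives contributions from at most two blocks, so it suffices to halve $\Delta$. Theorem~\ref{thm:main} therefore holds with look-ahead $N$ and one more bit. The filter memory is never reset.
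\end{remark}

\subsection{Error Exponents for a Fixed Alphabet}

We now fix the alphabet $\m{A}_M=\{-(M-1),-(M-3),\ldots,M-1\}$ and an amplitude $0<\mu<M-1$, and let $L$ grow. Let $\m{H}_L$ be the set of nonzero summable filters whose frequency response vanishes outside $[-\pi/L,\pi/L]$. Define $r(M,\mu)$ as the supremum of all $r$ with the following property: for all large $L$, every $x$ with $\|x\|_\infty\le\mu$ has a representation $q$ over $\m{A}_M$ such that
\begin{align*}
\|h*(q-x)\|_\infty\le2^{-rL}\|H\|_1\qquad\text{for all }H\in\m{H}_L.
\end{align*}

\begin{remark}\label{rem:exp}
A reconstruction kernel needs a transition band, which amounts to replacing $L$ by $L/(1+\epsilon)$ with $\epsilon$ arbitrarily small. The same convention is used in~\cite{gunturk,dgk}. Since one $q$ serves all sampling phases of the kernel, our bounds also apply to the continuous-time error considered there.

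For inputs from $\m{S}$, clip at $P=L\sigma_X$, scale the alphabet by $P/\mu$, and use a trapezoidal decoder. By~\eqref{clip}, for every $r<r(M,\mu)$ the MSE is then at most $\sigma_X^22^{-2rL}$ for large $L$. In particular, the rate-distortion bound implies $r(M,\mu)\le\log M$.
\end{remark}

\begin{corollary}\label{cor:exp}
We have $r(M,\mu)\ge\log(M+1-\mu)-\log(2\pi)$.
\end{corollary}

\begin{proof}
We may assume that the right side is positive. Choose $a>0$ and $A$ with $2\pi e^a<A<M+1-\mu$, and let $L'=L/(1+\epsilon)$. Take a shaping filter with $|F|=e^{a-aL'}$ for $|\omega|\le\pi/L'$ and $|F|=e^a$ elsewhere. Let $T\in\m{H}_{L'}$ be a trapezoid equal to $1$ on $[-\pi/L,\pi/L]$.

With the decoder $T$ and $\Delta=2$, condition~\eqref{budget} holds for some $B=O(e^{-aL'})$. Apply Proposition~\ref{prop:shape} with $\Lambda=M-1+2\ZZ$. Then $|q_n|<M+1$, so $q_n\in\m{A}_M$. Every $H\in\m{H}_L$ satisfies $H=HT$, and hence has error at most $B\|H\|_1$. Let $\epsilon\to0$ and $2\pi e^a\to M+1-\mu$.
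\end{proof}

\section{Sigma-Delta Modulation with a Memoryless Quantizer}
\label{sec:scalar}

Corollary~\ref{cor:exp} says nothing about very small alphabets, and its encoder is not causal. We now consider the classical loop
\begin{align*}
u_n=x_n-(c*e)_n,\qquad q_n=Q(u_n),\qquad e_n=q_n-u_n,
\end{align*}
where $Q$ rounds to the nearest point of $\m{A}_M$. Here $q-x=f*e$ with $F=1-C$. Under the standard stability condition
\begin{align}
\|C\|_1\le\gamma\triangleq M-\mu,\label{l1}
\end{align}
induction from the zero state gives $|u_n|\le M$ and $|e_n|\le1$ for all $n$. Two-sided inputs are handled by letting the starting time tend to $-\infty$ along a subsequence. The error after any $H\in\m{H}_L$ is then at most $G_L(F)\|H\|_1$, where
\begin{align*}
G_L(F)\triangleq\sup_{H\in\m{H}_L}\frac{\|HF\|_1}{\|H\|_1}.
\end{align*}
The design problem is to minimize $G_L(F)$ subject to~\eqref{l1}.

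The answer is expressed through a prediction problem that does not involve $L$. Consider the chirp $n\mapsto\cos(\xi\sqrt{n-1})$, whose value at $n=0$ is $\cosh\xi$. Let $\Gamma(\tau)$ be the least $\ell^1$ norm of a linear predictor that recovers this value from the samples $n\ge1$, simultaneously for all $0\le\xi\le\tau$:
\begin{align*}
\Gamma(\tau)\triangleq\inf\Big\{\|C\|_1:\ \sum_{n\ge1}c_n\cos(\xi\sqrt{n-1})=\cosh\xi\ \text{ for all }\xi\in[0,\tau]\Big\}.
\end{align*}

\begin{theorem}\label{thm:l1}
Let $\gamma>1$, $\tau>0$ and $a=\tau^2/8$.
\begin{enumerate}
\item If $\Gamma(\tau)<\gamma$ and $0<b<a$, then for all large $L$ there is an FIR shaping filter with $\|C\|_1\le\gamma$ and $G_L(F)\le e^{-bL}$.
\item If $\Gamma(\tau)>\gamma$, then for all large $L$ every shaping filter with $\|C\|_1\le\gamma$ satisfies
\begin{align}
4G_L(F)^2\ge\frac L{2\pi}\int_{-\pi/L}^{\pi/L}|F(e^{i\omega})|^2d\omega>e^{-2aL}.\label{converse}
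\end{align}
\item $\Gamma(\tau)\ge\cosh\tau$, with equality whenever $\pi^2/\tau^2$ is an integer. Moreover, $\Gamma(\sqrt{1.72})<1.9991$.
\item For an absolute constant $c_*>0$, we have $c_*a^{1/3}e^a-1\le\Gamma(\tau)\le4e^a\sqrt{a+2}$.
\end{enumerate}
\end{theorem}

\vspace{1mm}

Let $r_1(M,\mu)\le r(M,\mu)$ be the supremum of all $r$ for which $G_L(F)\le2^{-rL}$ is attainable under~\eqref{l1} for all large $L$. Since $\Gamma$ is nondecreasing, parts 1 and 2 determine $r_1$ for all but at most countably many values of $\gamma$. Parts 3 and 4, together with $\cosh(\pi/\sqrt6)<1.942$, give the following values.

\begin{corollary}\label{cor:onebit}
For a one-bit quantizer,
\begin{align*}
r_1(2,\mu)&\ge\frac{\pi^2}{48\ln2}>0.2966&&\text{if }\mu\le0.058,\\
r_1(2,\mu)&\ge\frac{1.72}{8\ln2}>0.3101&&\text{if }\mu\le0.0009,\\
r_1(2,\mu)&\le\frac{(\cosh^{-1}2)^2}{8\ln2}<0.3128&&\text{for all }\mu.
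\end{align*}
As $\gamma=M-\mu\to\infty$,
\begin{align*}
\log\gamma-\tfrac12\log\log\gamma-O(1)\le r_1(M,\mu)\le\log\gamma-\tfrac13\log\log\gamma+O(1).
\end{align*}
\end{corollary}

\vspace{1mm}

By Remark~\ref{rem:exp}, a causal one-bit modulator preceded by a limiter therefore attains MSE at most $\sigma_X^22^{-0.62L}$ on all of $\m{S}$, for large $L$. The last inequality shows that the constant gap of Corollary~\ref{cor:exp} cannot be obtained by filter design under~\eqref{l1}.

To prove Theorem~\ref{thm:l1}, we pass to the limit $L\to\infty$. The minimum-phase filter with magnitude $e^{-aL}$ in the band and $1$ outside it converges inside the unit disc to the all-pass filter
\begin{align*}
S(z)\triangleq\exp\left(-a\,\frac{1+z}{1-z}\right),\qquad a=\tau^2/8.
\end{align*}
We first show that the chirp predictors are the filters that contain $S$ as a factor. We then replace this factor by a filter with a true stop band, at a vanishing cost in $\ell^1$ norm. Factors of this kind are familiar from the ideal theory of absolutely convergent Taylor series~\cite{kahane}, and the approximation steps below are in that spirit.

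For a causal summable $F$, let $\psi_F(\xi)=\sum_{n\ge0}f_n\cos(\xi\sqrt{n-1})$. The constraint in the definition of $\Gamma(\tau)$ says that $\psi_{1-C}=0$ on $[0,\tau]$.

\begin{proposition}\label{prop:chirp}
Let $F$ be causal and summable.
\begin{enumerate}
\item If $\psi_F=0$ on $[0,\tau]$, then $(1-z)F/S$ is bounded in the unit disc.
\item If $F/S$ is bounded on the interval $(0,1)$, then $\psi_F=0$ on $[0,\tau]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\mathrm{Re}\,s>0$ and complex $t$, we have $\int_0^\infty\cos(\xi t)e^{-\xi^2/(4s)}d\xi=\sqrt{\pi s}\,e^{-st^2}$. Summing over $t=\sqrt{n-1}$ with weights $f_n$ gives
\begin{align}
\sqrt{\pi s}\,e^sF(e^{-s})=\int_0^\infty\psi_F(\xi)e^{-\xi^2/(4s)}d\xi.\label{gauss}
\end{align}
It suffices to consider $z=e^{-s}$ with $0<\mathrm{Re}\,s\le1$ and $|\mathrm{Im}\,s|\le\pi$. In this region $(1+z)/(1-z)=2/s+O(1)$. Thus $|S(z)|$ is within constant factors of $e^{-\tau^2\lambda}$, where $\lambda=\mathrm{Re}\frac1{4s}$. Also, $|\psi_F(\xi)|\le\|F\|_1e^\xi$ implies
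\begin{align}
\int_\tau^\infty|\psi_F(\xi)|e^{-\lambda\xi^2}d\xi=O(e^{-\tau^2\lambda}),\qquad\lambda\ge1.\label{tail}
\end{align}

For part 1, if $\lambda\le1$ then $|S|$ is bounded below. If $\lambda\ge1$, then~\eqref{gauss} and~\eqref{tail} give $F/S=O(|s|^{-1/2})$, and $|1-z|\le|s|$.

For part 2, consider the entire function of exponential type
\begin{align*}
\Phi(\zeta)=\int_0^\tau\psi_F(\xi)e^{\zeta(\tau^2-\xi^2)}d\xi .
\end{align*}
It is bounded for $\mathrm{Re}\,\zeta\le0$. By~\eqref{gauss} and~\eqref{tail}, it is also bounded on the positive axis. The Phragm\'en--Lindel\"of principle, applied in the two remaining quadrants, shows that $\Phi$ is bounded and hence constant. Letting $\zeta\to-\infty$ gives $\Phi=0$. Uniqueness of the Laplace transform then gives $\psi_F=0$ on $[0,\tau]$.
\end{proof}

\vspace{1mm}

Let $W=(1-z)^2S$. Then $W'=-2(1+a-z)S$. Since $S$ is bounded in the disc and $|S|=1$ on the unit circle away from $z=1$,
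\begin{align}
\|W\|_2=\sqrt6,\qquad\|W'\|_2\le2(a+2).\label{Wnorms}
\end{align}
In particular, $W$ is summable.

\begin{proposition}\label{prop:stopband}
For $0<b<a$ there are causal filters $W_L$ such that $\|W_L-W\|_1\to0$ and $e^{bL}G_L(W_L)\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Fix $b<b'<a$. For a small $\eta>0$, there is a smooth, even, compactly supported probability density $\kappa$ with $\kappa\ge b'/(2\pi a)$ on $[-\pi-\eta,\pi+\eta]$. Let $\hat\kappa(t)=\int\kappa(\omega)\cos(\omega t)d\omega$, and define
\begin{align*}
U_L(z)=1+2\sum_{n\ge1}\hat\kappa(n/L)z^n,\qquad W_L=(1-z)^2e^{-aU_L}.
\end{align*}
For large $L$ and $|\omega|\le\pi$, we have $\mathrm{Re}\,U_L(e^{i\omega})=2\pi L\kappa(L\omega)$. Hence $|e^{-aU_L}|\le1$ on the unit circle, and $|e^{-aU_L}|\le e^{-b'L}$ for $|\omega|\le(\pi+\eta)/L$.

The coefficients of $zU_L'$ are $2L\phi(n/L)$, where $\phi(t)=t\hat\kappa(t)$ for $t\ge0$ and $\phi(t)=0$ for $t<0$. Their second differences have $\ell^1$ norm at most twice the total variation of $\phi'$, which is finite and independent of $L$. Therefore $(1-z)^2U_L'$ is uniformly bounded, and on the unit circle
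\begin{align}
|W_L|+|W_L'|=O\big(|e^{-aU_L}|\big)\label{WLbound}
\end{align}
uniformly in $L$.

By~\eqref{WLbound} and Parseval's identity, the coefficients of $W_L$ satisfy $\sum_nn^2w_{L,n}^2=O(1)$, so their $\ell^1$ tails are uniformly small. Each coefficient converges to that of $W$, because $\hat\kappa(n/L)\to1$. Thus $\|W_L-W\|_1\to0$.

Let $T_L$ be the trapezoid equal to $1$ for $|\omega|\le\pi/L$ and to $0$ for $|\omega|\ge(\pi+\eta)/L$. By~\eqref{WLbound}, the response $T_LW_L$ and its derivative are $O(Le^{-b'L})$. Parseval and Cauchy--Schwarz give $\|T_LW_L\|_1=O(Le^{-b'L})$. This bounds $G_L(W_L)$, since $H=HT_L$ for all $H\in\m{H}_L$.
\end{proof}

\vspace{2mm}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
\emph{Part 1.} Take $F=1-C$ with $\|C\|_1<\gamma$ and $\psi_F=0$ on $[0,\tau]$. By Proposition~\ref{prop:chirp}, the function $V=(1-z)^2F/S$ is bounded and analytic in the disc. Its boundary values are $z^2F\overline W$, which has an absolutely convergent Fourier series. Hence $V$ is causal and summable, and
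\begin{align*}
(1-z)^4F=VW.
\end{align*}

For $0<\beta<1$, let $Y_\beta=(1-z)/(1-\beta z)$. Then $\|Y_\beta\|_1=2$ and $\|(1-z)(Y_\beta-1)\|_1=2(1-\beta)$. As $F(1)=\psi_F(0)=0$, the filter $F$ is an $\ell^1$ limit of polynomial multiples of $1-z$. It follows that $Y_\beta F\to F$, and therefore $Y_\beta^4F\to F$, in $\ell^1$ as $\beta\uparrow1$.

For fixed $\beta$, Proposition~\ref{prop:stopband} shows that
\begin{align*}
F_L\triangleq\frac{VW_L}{(1-\beta z)^4}
\end{align*}
tends to $Y_\beta^4F$ in $\ell^1$ and has $G_L(F_L)=o(e^{-bL})$. If $\beta$ is close enough to $1$, then for large $L$ the shaping filter $F_L/F_L(0)$ satisfies~\eqref{l1}. Truncation preserves~\eqref{l1} and changes $G_L$ by at most the $\ell^1$ norm of the discarded tail, so a long enough truncation gives the required FIR filter.

\emph{Part 2.} For $|\omega_0|<\pi/L$, take $h_n=2k_n\cos(\omega_0n)$, where $k_n\ge0$ has a narrow triangular frequency response of height $1$. Then $H\in\m{H}_L$, $\|H\|_1\le2$ and $H(e^{i\omega_0})\ge1$. Hence $|F(e^{i\omega_0})|\le2G_L(F)$, which gives the first inequality in~\eqref{converse}.

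Suppose that the second inequality fails for filters $F_L$ along a sequence $L\to\infty$. On a subsequence they converge coefficientwise, and hence inside the disc, to some $F=1-C$ with $\|C\|_1\le\gamma$. Fix $z\in(0,1)$, and let $p_L$ be the minimum over the band of the Poisson kernel $(1-z^2)/|e^{i\omega}-z|^2$. The function $\ln(|F_L|/(1+\gamma))$ is subharmonic and nonpositive, so
\begin{align*}
\ln\frac{|F_L(z)|}{1+\gamma}\le\frac{p_L}{2\pi}\int_{-\pi/L}^{\pi/L}\ln\frac{|F_L(e^{i\omega})|}{1+\gamma}\,d\omega\le-a\,p_L,
\end{align*}
where the last step uses concavity of the logarithm. Since $p_L\to(1+z)/(1-z)$, we get $|F(z)|\le(1+\gamma)S(z)$. Proposition~\ref{prop:chirp} now gives $\Gamma(\tau)\le\gamma$, a contradiction.

\emph{Part 3.} Setting $\xi=\tau$ in the definition of $\Gamma$ gives $\Gamma(\tau)\ge\cosh\tau$.

Let $\m{B}_\tau$ be the space of even entire functions of exponential type at most $\tau$ that are real and bounded on $\RR$. Such functions satisfy $|g(\zeta)|\le\|g\|_\infty e^{\tau|\mathrm{Im}\,\zeta|}$ and Bernstein's inequality $\|g''\|_\infty\le\tau^2\|g\|_\infty$~\cite{boas}. Integrating $g(\zeta)/((1+\zeta^2)\sin\tau\zeta)$ over the circles $|\zeta|=(n+\frac12)\pi/\tau$ and letting $n\to\infty$, we obtain
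\begin{align}
g(i)=\frac{\sinh\tau}{\tau}\sum_{j\in\ZZ}\frac{(-1)^jg(t_j)}{1+t_j^2},\qquad t_j=\frac{j\pi}\tau.\label{interp}
\end{align}
The choice $g(t)=\cos\tau t$ shows that the absolute values of the weights in~\eqref{interp} sum to $\cosh\tau$. If $k=\pi^2/\tau^2$ is an integer, then $|t_j|=\sqrt{kj^2}$. Applying~\eqref{interp} to $g(t)=\cos\xi t$ shows that
\begin{align}
C(z)=\frac{\sinh\tau}{\tau}\sum_{j\in\ZZ}\frac{(-1)^j}{1+kj^2}\,z^{1+kj^2}\label{theta}
\end{align}
is a valid predictor. Hence $\Gamma(\tau)=\cosh\tau$.

Now let $\tau^2=1.72$, so that $\tau^2/8=0.215$. Suppose that $g\in\m{B}_\tau$ and $|g(\sqrt n)|\le1$ for all $n\ge0$. Between consecutive points $\sqrt n$ at distance $d$, the error bound for linear interpolation gives
\begin{align*}
|g(t)|\le1+\tfrac18d^2\|g''\|_\infty\le1+0.215\,d^2\|g\|_\infty .
\end{align*}
Since $d\le1$, we have $\|g\|_\infty\le1/0.785$. For $j\ne0$ we have $|t_j|>\sqrt5$, where $d^2\le(\sqrt6-\sqrt5)^2<0.0456$, so $|g(t_j)|\le1.0125$. The Taylor series give $\cosh\tau<1.99056$ and $\sinh\tau/\tau>1.3123$. By~\eqref{interp},
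\begin{align*}
|g(i)|\le\cosh\tau+0.0125\left(\cosh\tau-\frac{\sinh\tau}\tau\right)<1.99905 .
\end{align*}
Restrict attention to those $g\in\m{B}_\tau$ that vanish at infinity. The map $\{g(\sqrt{n-1})\}_{n\ge1}\mapsto g(i)$ is then a linear functional of norm at most $1.99905$ on a subspace of the null sequences. By the Hahn--Banach theorem it is represented by some $C$ with $\|C\|_1\le1.99905$. For $0\le\xi<\tau$, apply it to $g(t)=\cos(\xi t)\sin(\epsilon t)/(\epsilon t)$ and let $\epsilon\to0$. This gives the prediction identity, which extends to $\xi=\tau$ by continuity.

\emph{Part 4.} The filter $F=e^aW$ has $F(0)=1$, and $\psi_F=0$ on $[0,\tau]$ by Proposition~\ref{prop:chirp}. Carlson's inequality $(\sum_{n\ge1}|w_n|)^2\le\pi\|W\|_2\|W'\|_2$ and~\eqref{Wnorms} give the upper bound.

Conversely, let $F=1-C$ be summable with $\psi_F=0$ on $[0,\tau]$. The function $Y_\beta F/S$ is bounded and analytic, so its mean over the unit circle equals its value $e^a$ at the origin. Letting $\beta\uparrow1$ gives $\sum_nf_ns_n=e^a$, where
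\begin{align*}
s_n=\frac1{2\pi}\int_0^{2\pi}e^{-i(a\cot(\omega/2)+n\omega)}d\omega
\end{align*}
are the coefficients of $S$. The third derivative of the phase has magnitude at least $a/4$. Van der Corput's lemma~\cite[Chapter VIII]{stein} therefore gives $|s_n|\le a^{-1/3}/c_*$ for an absolute constant $c_*>0$. Hence $1+\|C\|_1\ge c_*a^{1/3}e^a$.
\end{proof}

\begin{remark}
The tap positions $1+kj^2$ and the norm $\cosh(\pi/\sqrt k)$ in~\eqref{theta} already appear in~\cite{gunturk}, and~\eqref{theta} is the infinite-order version of the filters used there. The designs of~\cite{gunturk,dgk} draw their attenuation from a zero of high order at $z=1$. Proposition~\ref{prop:stopband} instead spreads the attenuation evenly over the band, as the two-level filter of~\cite{oe} does. For $k=6$, this accounts for the improvement from $0.102$ to $0.2966$.
\end{remark}

\end{document}
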